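\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Vol}{Vol} \DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord} \DeclareMathOperator{\dvs}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\BigProj}{\textbf{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Plurigenera of Isolated Singularities]{A Uniform Lower Bound for the
Plurigenera of Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Ishii proved that $-K^2\geqslant 1/3$ for every normal
surface singularity which is not Du Val. We study the analogous
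question in dimension $n$. If a normal isolated singularity carries
a pluricanonical form with a worse than logarithmic pole, we show
that its plurigenera satisfy $\gamma_m\geqslant cm^n$ for
$m\geqslant m_0$, where $c>0$ and $m_0$ depend only on $n$. The
canonical divisor need not be $\mathbb{Q}$-Cartier. We obtain the
same bound for strictly log canonical singularities of index one
with toroidal canonical modification. In dimension three, we show
that $-K^3$ is bounded away from zero on all isolated
$\mathbb{Q}$-Gorenstein singularities which are not log terminal,
whatever their index.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,x)$ be a normal isolated singularity of dimension $n$. Its
$m$-th plurigenus $\gamma_m(X)$, introduced by Kn\"oller
\cite{Kno}, counts the $m$-canonical forms on $X\setminus\{x\}$
modulo those which are regular on a resolution. The growth of these
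numbers is measured by
$$\Vol_\gamma(X)=\limsup_{m\rightarrow\infty}\frac{\gamma_m(X)}{m^n/n!},$$
see \cite{Ish90} and \cite{Ful}. If $X$ is $\mathbb{Q}$-Gorenstein,
this is the number $-K_{Y/X}^n$ on the canonical modification $Y$,
and it vanishes exactly when $X$ is canonical. For surfaces, Chen
and Ishii \cite{CI} show that its smallest positive value is $1/3$.
For projective manifolds of general type, uniform lower bounds for
the volume and the plurigenera are due to Hacon and McKernan
\cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu}. This leads to
two problems about singularities with $\Vol_\gamma(X)>0$.

\begin{description}
\item[Problem A] Is $\Vol_\gamma(X)$ bounded away from zero in each
dimension?

\item[Problem B] Are there $c>0$ and $m_0$, depending only on $n$,
such that $\gamma_m(X)\geqslant cm^n$ for all $m\geqslant m_0$?
\end{description}

The closest earlier results that we know concern the smaller,
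logarithmic volume of Wahl \cite{Wah} and of Boucksom, de Fernex and
Favre \cite{BdFF}. For Gorenstein singularities, its positive values
are bounded away from zero by Ganter \cite{Gan} for $n=2$ and by
Zhang \cite{Zha} for all $n$. This answers Problem A for Gorenstein
singularities which are not log canonical. The logarithmic volume
cannot give much more. It has no such gap when the index is
unbounded (Remark \ref{nogap}), and it vanishes on log canonical
singularities.

We say that $X$ is of \textbf{log general type} if some
pluricanonical form on $X\setminus\{x\}$ has a worse than
logarithmic pole on a resolution. When $X$ is
$\mathbb{Q}$-Gorenstein, this means that $X$ is not log canonical.
Our first result solves both problems for this class, with no
hypothesis on $K_X$.

\begin{theorem}(See Theorem \ref{main})
There are $c>0$ and $m_0$, depending only on $n$, such that every
$n$-dimensional normal isolated singularity of log general type
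satisfies $\gamma_m(X)\geqslant cm^n$ for all $m\geqslant m_0$.
\end{theorem}

As in \cite{Zha}, we apply \cite{HMX} to an exceptional divisor by
means of adjunction. We use effective birationality in place of the
bound on the volume, and we turn it into a supply of forms with
poles. In this way no discrepancy has to be estimated.

A singularity is \textbf{strictly log canonical} if it is log
canonical but not log terminal. The exceptional divisors are then
log Calabi--Yau, and ample Weil divisors on log canonical
Calabi--Yau pairs can have arbitrarily small volume. Under a
toroidal hypothesis, we get around this by applying a theorem of
Birkar \cite{Bir} to a $\mathbb{P}^1$-fibration over the exceptional
divisor.

\begin{theorem}(See Theorems \ref{multiplicity} and \ref{toroidal})
Let $X$ be a strictly log canonical isolated singularity. Then
$\gamma_m(X)\geqslant cm^n$ for all $m\geqslant m_0$, where $c>0$
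and $m_0$ depend only on $n$ and $\mult_xX$. They depend only on $n$
if $K_X$ is Cartier and the canonical modification is toroidal along
one exceptional divisor.
\end{theorem}

The second statement covers cusp singularities and singularities
with a single log canonical place. In dimension three the toroidal
hypothesis can be dropped.

\begin{theorem}(See Theorem \ref{threefold})
There is a constant $c>0$ such that $\Vol_\gamma(X)\geqslant c$ for
every isolated $\mathbb{Q}$-Gorenstein threefold singularity which
is not log terminal. If moreover $K_X$ is Cartier, then
$\gamma_m(X)\geqslant cm^3$ for all $m\geqslant 1$.
\end{theorem}

These results do not settle Problems A and B in full. For
$n\geqslant 4$, our bound for a general strictly log canonical
singularity depends on the multiplicity. We prove nothing for log
terminal singularities, where Problem B would imply the isolated
case of the gap conjecture for minimal log discrepancies (Remark
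\ref{gap}). Nor do we treat non-$\mathbb{Q}$-Gorenstein
singularities which are not of log general type.

\section{Preliminaries}

We work over $\mathbb{C}$ and follow the terminology of \cite{KM}.
The variety $X$ is normal and affine of dimension $n\geqslant 2$,
and $U=X\setminus\{x\}$ is smooth. We shrink $X$ around $x$ when
needed. All birational morphisms are projective. The canonical
divisors of all models of $X$ are defined by one rational $n$-form
$\eta$.

\subsection{Plurigenera}

For a resolution $g:W\rightarrow X$, the \textbf{$m$-th plurigenus}
is
$$\gamma_m(X)=\dim H^0(U,mK_U)/H^0(W,mK_W).$$
It is finite and does not depend on $g$.

By a \textbf{good resolution} we mean a resolution obtained by
blowing up centers lying over $x$, such that $E_g=g^{-1}(x)_{\rm
red}$ is a simple normal crossing divisor. There is then an
effective divisor $A$ with support $E_g$ such that $-A$ is ample.
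The singularity is of log general type if and only if
$$H^0(W,l(K_W+E_g))\neq H^0(U,lK_U)\quad\text{for some } l\geqslant 1.$$

\subsection{Modifications and adjunction}

The \textbf{canonical modification} of $X$ is the birational
morphism $f:Y\rightarrow X$ such that $Y$ has canonical
singularities and $K_Y$ is $f$-ample. It exists by \cite{BCHM}.

Let $B$ be a $\mathbb{Q}$-divisor on $X$ with coefficients in
$[0,1]$ such that $K_X+B$ is $\mathbb{Q}$-Cartier. The \textbf{log
canonical modification} of $(X,B)$ is the birational morphism
$f:Y\rightarrow X$ such that $(Y,f^{-1}_*B+E_f)$ is log canonical
and $K_Y+f^{-1}_*B+E_f$ is $f$-ample. Here $E_f$ is the sum of the
exceptional prime divisors. It exists by \cite{OX}, and it is the
log canonical model over $X$ of $(W,g^{-1}_*B+E_g)$ for any log
resolution $g:W\rightarrow X$.

We write $\Phi=\{1-\frac{1}{j}\,|\,j\geqslant 1\}\cup\{1\}$.

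\begin{lemma}\label{adjunction}
Let $(Y,\Delta)$ be a log canonical pair with coefficients in
$\Phi$, and let $S$ be the normalization of a component of
$\lfloor\Delta\rfloor$. Then $(K_Y+\Delta)|_S=K_S+D$, where $(S,D)$
is log canonical with coefficients in $\Phi$. Suppose that $\Delta$
is reduced and that a prime divisor $\Gamma\subset S$ has
coefficient $1-\frac{1}{j}$ in $D$. Then $j$ times any Weil divisor
on $Y$ is Cartier at the generic point of the image of $\Gamma$.
\end{lemma}

\begin{proof}
See \cite[Chapters 16 and 17]{Kol92}.
\end{proof}

\subsection{Effective birationality}

We will need the following two theorems.

\begin{theorem}\label{hmx}
Fix $d$ and a DCC set $I\subset[0,1]$. There are a positive integer
$k$ and a finite set $I_0\subset I$ with the following properties.
Let $(V,D)$ be a projective log canonical pair of dimension $d$ with
coefficients in $I$.
\begin{enumerate}
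\item If $K_V+D$ is big, then $|\lfloor k(K_V+D)\rfloor|$ defines a
birational map.
\item If $K_V+D\equiv 0$, then the coefficients of $D$ lie in $I_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorems 1.3 and 1.5]{HMX}.
\end{proof}

\begin{theorem}\label{birkar}
Fix $d$ and $\epsilon>0$. There is a positive integer $k$ with the
following property. If $V$ is a projective $\epsilon$-lc variety of
dimension $d$, and $N$ is a nef and big integral divisor such that
$N-K_V$ is pseudo-effective, then $|kN|$ defines a birational map.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{Bir}.
\end{proof}

The next lemma is a well-known consequence of Theorem \ref{hmx}.

\begin{lemma}\label{epsilon}
There are a positive integer $q$ and a number $\epsilon\in(0,1)$,
depending only on $n$, with the following property. Let $(V,D)$ be a
projective log canonical pair of dimension at most $n$, with
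coefficients in $\Phi$ and $K_V+D\equiv 0$. Then $qD$ is integral,
and for every $\mathbb{Q}$-factorial dlt modification $(V',D')$ of
$(V,D)$, the variety $V'$ is $\epsilon$-lc.
\end{lemma}

\begin{proof}
The integer $q$ is given by Theorem \ref{hmx} (2).

Suppose that $a_1>a_2>\cdots$ are log discrepancies in $(0,1)$ of
divisors $G_i$ over such pairs $(V_i,D_i)$. By \cite[Corollary
1.4.3]{BCHM}, we can extract $G_i$ alone from a
$\mathbb{Q}$-factorial dlt modification. The resulting crepant pairs
have coefficients in the DCC set $\Phi\cup\{1-a_i\}$, and every
$1-a_i$ occurs. This contradicts Theorem \ref{hmx} (2). Hence all
non-zero log discrepancies are at least some fixed $\epsilon$.

Now let $G$ be a divisor over $V'$. If $G$ is a log canonical place
of $(V',D')$, then $V'$ is smooth at the generic point of its
center, so $G$ has log discrepancy at least $1$ for $(V',0)$.
Otherwise, $G$ already has log discrepancy at least $\epsilon$ for
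$(V',D')$.
\end{proof}

\subsection{Forms with poles}

Let $f:Y\rightarrow X$ be a birational morphism from a normal
variety, and let $E\subset Y$ be a prime divisor with $f(E)=x$. Let
$M$ be an $f$-nef $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor. We say
that $M$ has \textbf{Seshadri constant at least $\sigma$ along $E$}
if, for a general point $p\in E$,
$$M\cdot C\geqslant\sigma\mult_pC\quad\text{for every curve }
C\subset E\text{ through }p.$$

\begin{lemma}\label{seshadri}
Let $S$ be the normalization of $E$ and let $L\sim_\mathbb{Q}M|_S$.
If $|\lfloor kL\rfloor|$ defines a generically finite map, then $M$
has Seshadri constant at least $1/k$ along $E$.
\end{lemma}

\begin{proof}
Near a general point $p$, the divisor $E$ is smooth, the fractional
part $\{kL\}$ is zero, and $|\lfloor kL\rfloor|$ is free and defines
a quasi-finite map. Given a curve $C\subset S$ through $p$, we can
therefore find $T\in|\lfloor kL\rfloor|$ which passes through $p$
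and does not contain $C$. Then $kL\cdot C=(T+\{kL\})\cdot
C\geqslant\mult_pC$.
\end{proof}

The following is a relative form of Demailly's argument for the
generation of jets (see \cite[Theorem 5.1.17]{Laz}). Positivity is
only tested on curves inside $E$, but the jets are obtained in all
$n$ directions.

\begin{proposition}\label{jets}
Let $m\geqslant 1$ and $s\geqslant 0$ be integers. Suppose that
\begin{enumerate}
\item $f_*M=(m-1)K_X$,
\item the coefficient of $E$ in $M-(m-1)K_Y$ is an integer
$b\geqslant s+1$, and
\item $M$ has Seshadri constant at least $n+s$ along $E$.
\end{enumerate}
Then $\gamma_m(X)\geqslant\binom{n+s}{n}\geqslant(s+1)^n/n!$.
\end{proposition}

\begin{proof}
Let $h:W\rightarrow Y$ be a log resolution of $(Y,\Supp M)$. We
regard $E$ as a divisor on $W$, and we pick a general point $p\in
E$. Put $Q=K_W+\lceil h^*M\rceil$. Near $p$, the divisor $h^*M$ is
integral, we have $Q=mK_W+bE$, and the fiber of $W\rightarrow X$
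over $x$ is supported on $E$.

Let $\mu:W'\rightarrow W$ be the blow-up of $p$, with exceptional
divisor $G$. Every curve through $p$ which is contracted in $X$ lies
in $E$. By (3), the divisor
$$M'=\mu^*h^*M-(n+s)G$$
is nef over $X$. It is big over $X$ because $W'\rightarrow X$ is
birational. Since
$$K_{W'}+\lceil M'\rceil=\mu^*Q-(s+1)G$$
and $X$ is affine, the relative Kawamata--Viehweg vanishing theorem
gives $H^1(W,\mathcal{O}_W(Q)\otimes\mathfrak{m}_p^{s+1})=0$. Hence
the map
$$J:H^0(W,Q)\rightarrow\mathcal{O}_W(Q)\otimes\mathcal{O}_W/\mathfrak{m}_p^{s+1}$$
is surjective.

By (1), the push-forward of $Q$ to $X$ is $mK_X$. So each $\phi\in
H^0(W,Q)$ defines a form $\phi\eta^m\in H^0(U,mK_U)$. If this form
is regular on $W$, then $\phi$, as a section of $\mathcal{O}_W(Q)$,
vanishes to order at least $b\geqslant s+1$ along $E$, and
$J(\phi)=0$. Therefore $\gamma_m(X)$ is at least the rank of $J$,
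which is $\binom{n+s}{n}$.
\end{proof}

\section{Log General Type Case}

In this section $K_X$ is not assumed to be $\mathbb{Q}$-Cartier, so
the log canonical modification is not at our disposal. The following
model is enough for our purpose.

\begin{lemma}\label{model}
Suppose that $X$ is of log general type. There are a birational
morphism $f:Y\rightarrow X$ and a log canonical pair $(Y,\Delta_Y)$
with coefficients in $\Phi$, such that $K_Y+\Delta_Y$ is $f$-ample,
$\Supp\Delta_Y\subset f^{-1}(x)$ and $\lfloor\Delta_Y\rfloor\neq 0$.
\end{lemma}

\begin{proof}
Let $g:W\rightarrow X$ be a good resolution. Write $E_g=\sum E_i$,
and choose $A=\sum a_iE_i$ with all $a_i>0$ and $-A$ ample. Let
$\theta\in H^0(U,lK_U)$ be a form which is not a section of
$l(K_W+E_g)$. Then
$$\dvs_W(\theta)+lE_g=T+\sum t_iE_i,$$
where $T\geqslant 0$ has no exceptional component and some $t_i$ is
negative. The number $\tau=\max_i(-t_i/a_i)$ is positive, and we may
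assume that it is attained for $i=1$. Setting
$$N=\frac{1}{l}\Big(T+\sum(t_i+\tau a_i)E_i\Big),$$
we get
$$K_W+E_g\sim_\mathbb{Q}N-\frac{\tau}{l}A,\qquad N\geqslant 0,\qquad
E_1\not\subset\Supp N.$$

Pick an integer $j$ so large that
$H=-\frac{\tau}{l}A-\frac{1}{j}(E_g-E_1)$ is ample, and let
$$\Delta=E_1+\Big(1-\frac{1}{j}\Big)(E_g-E_1).$$
Then $K_W+\Delta\sim_\mathbb{Q}N+H$. The only log canonical center
of $(W,\Delta)$ is $E_1$. Hence, for rational numbers
$0<\delta'\ll\delta\ll 1$, the pair $(W,\Delta+\delta N-\delta'E_1)$
is klt and $\delta H+\delta'E_1$ is ample. It follows that
$$(1+\delta)(K_W+\Delta)\sim_\mathbb{Q}K_W+\Delta'$$
for some klt pair $(W,\Delta')$. By \cite[Theorem 1.2]{BCHM}, the
pair $(W,\Delta)$ has a log canonical model $(Y,\Delta_Y)$ over $X$.
As $H$ is ample, the map $W\dashrightarrow Y$ is an isomorphism on
$W\setminus\Supp N$. In particular, it does not contract $E_1$.
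\end{proof}

\begin{theorem}\label{main}
There are $c>0$ and $m_0$, depending only on $n$, such that
$\gamma_m(X)\geqslant cm^n$ whenever $X$ is of log general type and
$m\geqslant m_0$. In particular, $\Vol_\gamma(X)\geqslant n!\,c$.
\end{theorem}

\begin{proof}
Let $(Y,\Delta_Y)$ be as in Lemma \ref{model}. Let $E$ be a
component of $\lfloor\Delta_Y\rfloor$ and let $S$ be its
normalization. By Lemma \ref{adjunction}, we have
$(K_Y+\Delta_Y)|_S=K_S+D$, where $(S,D)$ is a projective log
canonical pair with coefficients in $\Phi$ and $K_S+D$ is ample. By
Theorem \ref{hmx} (1) and Lemma \ref{seshadri}, the divisor
$K_Y+\Delta_Y$ has Seshadri constant at least $1/k$ along $E$, where
$k$ depends only on $n$.

For $m\geqslant 2(n+1)k$, we apply Proposition \ref{jets} with
$$M=(m-1)(K_Y+\Delta_Y),\qquad b=m-1,\qquad
s=\Big\lfloor\frac{m-1}{k}\Big\rfloor-n.$$
We have $s+1\leqslant b$ and
$$s+1>\frac{m-1}{k}-n\geqslant\frac{m}{2k}.$$
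Therefore $\gamma_m(X)\geqslant m^n/((2k)^nn!)$.
\end{proof}

\begin{remark}\label{nogap}
The theorem becomes false if one counts forms modulo those with
logarithmic poles. Let $X$ be the cone over a curve of genus $2$,
polarized by a line bundle of degree $d$. Its logarithmic volume is
$4/d$, whereas $\Vol_\gamma(X)=(d+2)^2/d\geqslant 8$.
\end{remark}

\section{Log Canonical Case}

From now on $X$ is $\mathbb{Q}$-Gorenstein. For strictly log
canonical singularities, Proposition \ref{jets} takes the following
form.

\begin{corollary}\label{lcjets}
Let $f:Y\rightarrow X$ be a birational morphism from a normal
variety. Let $Z$ be an integral $\mathbb{Q}$-Cartier divisor
supported on $f^{-1}(x)$ such that $-Z$ is $f$-nef. Suppose that a
log canonical place $E$ of $X$ has coefficient $z\geqslant 1$ in
$Z$, and that $-Z$ has Seshadri constant at least $1/k$ along $E$,
where $k\geqslant 1$. Then
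$$\gamma_m(X)\geqslant\frac{m^n}{(4kz)^n\,n!}\quad\text{for all }
m\geqslant 4(n+2)kz.$$
\end{corollary}

\begin{proof}
Put $j=\lfloor\frac{m-1}{2z}\rfloor$, $M=(m-1)f^*K_X-jZ$ and
$s=\lfloor j/k\rfloor-n$. The coefficient of $E$ in $f^*K_X-K_Y$ is
$1$, so
$$b=m-1-jz\geqslant\frac{m-1}{2}\geqslant s+1.$$
Moreover, $s+1>\frac{m}{2kz}-n-2\geqslant\frac{m}{4kz}$. We conclude
by Proposition \ref{jets}.
\end{proof}

\begin{theorem}\label{multiplicity}
Suppose that $X$ is strictly log canonical. There are $c>0$ and
$m_0$, depending only on $n$ and $\mult_xX$, such that
$\gamma_m(X)\geqslant cm^n$ for all $m\geqslant m_0$.
\end{theorem}

\begin{proof}
Let $g:W\rightarrow X$ be a good resolution such that
$\mathfrak{m}_x\cdot\mathcal{O}_W=\mathcal{O}_W(-\sum z_iE_i)$, and
let $a_i\geqslant 0$ be the log discrepancy of $E_i$. Let $H$ be a
general hyperplane section through $x$. Then $g$ is a log resolution
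of $(X,H)$ and $\ord_{E_i}(H)=z_i$. Fix a rational number
$t\in(0,1)$ such that $tz_i<a_i$ whenever $a_i>0$.

Let $f:Y\rightarrow X$ be the log canonical modification of
$(X,tH)$, and put $H_Y=f^{-1}_*H$. Since $(X,tH)$ is not log
canonical, $f$ has an exceptional divisor $E$. The divisor
$$K_Y+E_f+tH_Y-f^*(K_X+tH)=\sum_{E_i\subset Y}(a_i-tz_i)E_i$$
is $f$-ample. By the Negativity Lemma \cite[Lemma 3.39]{KM}, we have
$a_i=0$ for every $E_i$ which appears on $Y$. Thus $K_Y+E_f=f^*K_X$,
and $H_Y\sim-Z$ is $f$-ample, where $Z=\sum_{E_i\subset Y}z_iE_i$.

Let $S$ be the normalization of $E$. Write $(K_Y+E_f)|_S=K_S+D\equiv
0$ and $L=H_Y|_S$. We now argue as Birkar does for polarized
Calabi--Yau pairs in \cite{Bir}. The pair $(S,D+tL)$ is log
canonical, so $\Supp L$ contains no log canonical center of $(S,D)$.
In particular, each component of $L$ has coefficient $1-\frac{1}{j}$
in $D$, where $j$ divides the integer $q$ of Lemma \ref{epsilon}. By
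Lemma \ref{adjunction}, the divisor $qL$ is integral.

Let $(S',D')$ be a $\mathbb{Q}$-factorial dlt modification of
$(S,D)$. The pullback $N$ of $qL$ is its strict transform, so it is
a nef and big integral divisor. The variety $S'$ is $\epsilon$-lc,
and $N-K_{S'}\equiv N+D'$ is big. By Theorem \ref{birkar}, there is
a multiple $k$ of $q$, depending only on $n$, such that $|kL|$
defines a birational map. Hence $-Z$ has Seshadri constant at least
$1/k$ along $E$, and $L^{n-1}\geqslant k^{1-n}$.

It remains to bound the coefficient $z$ of $E$ in $Z$. For
sufficiently divisible $l$, the ideal $f_*\mathcal{O}_Y(-lZ)$ has
multiplicity $l^nZ\cdot(-Z)^{n-1}$, and it contains
$\mathfrak{m}_x^l$. Therefore
$$zk^{1-n}\leqslant zL^{n-1}\leqslant Z\cdot(-Z)^{n-1}\leqslant\mult_xX.$$
Now Corollary \ref{lcjets} applies.
\end{proof}

\subsection{Toroidal modifications}

Assume that $X$ is strictly log canonical and that $K_X$ is Cartier.
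Let $f:Y\rightarrow X$ be the canonical modification. The divisor
$F=f^*K_X-K_Y$ is integral and $-F$ is $f$-ample, so $F$ is
effective with support $f^{-1}(x)$. As $X$ is log canonical, $F$ is
reduced and $(Y,F)$ is log canonical.

\begin{definition}
The canonical modification is \textbf{toroidal along} a component
$E$ of $F$ if the following holds. At a general point of each log
canonical center of $(Y,F)$ contained in $E$, the pair $(Y,F)$ is
\'etale locally isomorphic to a toric variety with its toric
boundary.
\end{definition}

There is no condition at the other points of $Y$. The condition is
automatic if $E$ is the only log canonical place of $X$, as for
simple K3 singularities. It also holds for the Hilbert modular cusps
and the cusps of \cite{Tsuc} which have index one. For these, $Y$ is
the toroidal modification defined by the convex hull of the lattice
points in the open cone.

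\begin{theorem}\label{toroidal}
There are $c>0$ and $m_0$, depending only on $n$, with the following
property. If $X$ is strictly log canonical, $K_X$ is Cartier, and
the canonical modification is toroidal along some component $E$ of
$F$, then $\gamma_m(X)\geqslant cm^n$ for all $m\geqslant m_0$.
\end{theorem}

\begin{proof}
Let $S$ be the normalization of $E$ and write
$(K_Y+F)|_S=K_S+D\equiv 0$. We choose $K_Y$ so that it does not
contain $E$, and we put $L=K_Y|_S$. This divisor is ample. It is
integral, because $Y$ is canonical and hence Gorenstein in
codimension two. By Lemma \ref{seshadri} and Corollary \ref{lcjets},
applied with $Z=F$, it suffices to find $k$ depending only on $n$
such that $|kL|$ defines a generically finite map.

\emph{Step 1. We construct an auxiliary $\epsilon$-lc variety.} Let
$$\pi:P=\BigProj_S\bigoplus_{i\geqslant 0}\,\bigoplus_{j=0}^{i}
\mathcal{O}_S(jL)\,y^j\rightarrow S.$$
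Then $P$ is a normal projective variety with function field
$\mathbb{C}(S)(y)$. The fibers of $\pi$ are curves, and $\pi$ is a
$\mathbb{P}^1$-bundle where $L$ is Cartier. There are two disjoint
$\mathbb{Q}$-Cartier sections $D_0$ and $D_\infty$ such that
\begin{equation}\label{divy}
\dvs(y)=D_0-D_\infty+\pi^*L.
\end{equation}
The divisor $D_\infty$ is nef and big, and
\begin{equation}\label{sections}
H^0(P,iD_\infty)=\bigoplus_{j=0}^iH^0(S,jL)\,y^j.
\end{equation}

Put $D_P=\pi^{-1}(D)+D_0+D_\infty$. Then
$K_P+D_P\sim_\mathbb{Q}\pi^*(K_S+D)$. Wedging with $dy/y$ shows that
$(P,D_P)$ is crepant birational to
$(S,D)\times(\mathbb{P}^1,0+\infty)$. So $(P,D_P)$ is log canonical.
Moreover, the restriction to $\mathbb{C}(S)$ of any of its log
canonical places is either trivial or a positive integral multiple
of a log canonical place of $(S,D)$.

Take a $\mathbb{Q}$-factorial dlt modification $\tilde{P}$ of
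$(P,D_P)$. By Lemma \ref{epsilon}, the variety $\tilde{P}$ is
$\epsilon$-lc. By \cite{BCHM}, we can run a $K_{\tilde{P}}$-MMP over
$P$ which ends with a minimal model $\rho:P'\rightarrow P$. Then
$P'$ is $\epsilon$-lc and $K_{P'}$ is $\rho$-nef. We have
$$K_{P'}+D'=\rho^*(K_P+D_P)\equiv 0,$$
where $D'\geqslant 0$ and every $\rho$-exceptional divisor has
coefficient $1$ in $D'$.

\emph{Step 2. We show that $N=\rho^*D_\infty$ is integral.} Suppose
that $G$ is a $\rho$-exceptional prime divisor such that
$s=\ord_G(D_\infty)$ is not an integer. Then $s>0$ and
$\ord_G(D_0)=0$. Let $w$ be the restriction of $\ord_G$ to
$\mathbb{C}(S)$. By \eqref{divy}, we have $s-w(L)\in\mathbb{Z}$.
Hence $w$ is non-trivial, and its center is a log canonical center
of $(S,D)$. The image of this center in $Y$ is a log canonical
center of $(Y,F)$, as one sees on a dlt modification of $(Y,F)$.

We can therefore pass to an \'etale chart. There, $Y$ is the toric
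variety of a cone $\mathcal{C}\subset\Lambda_\mathbb{R}$, where
$\Lambda$ is a lattice, and $F$ is its toric boundary. The relevant
branch of $E$ corresponds to a primitive ray generator $v_0$. The
pair $(S,D)$ is the toric pair of the image $\bar{\mathcal{C}}$ of
$\mathcal{C}$ in $(\Lambda/\mathbb{Z}v_0)_\mathbb{R}$, and $w$ is a
non-zero lattice point of $\bar{\mathcal{C}}$.

Let $\varphi$ be a rational linear function which equals $1$ on the
primitive ray generators of $\mathcal{C}$. Since $Y$ is canonical,
\begin{equation}\label{canonical}
\varphi(v)\geqslant 1\quad\text{for all }0\neq
v\in\mathcal{C}\cap\Lambda.
\end{equation}
Since $K_Y\sim-F$, we have $w(L)+\varphi(v)\in\mathbb{Z}$ for every
lift $v\in\Lambda$ of $w$. Thus
\begin{equation}\label{congruence}
\varphi(v)+s\in\mathbb{Z}\quad\text{for every lift }v\in\Lambda
\text{ of }w.
\end{equation}

Let $\bar{u}_1,\ldots,\bar{u}_r$ be the primitive ray generators of
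$\bar{\mathcal{C}}$, and let $\Gamma_1,\ldots,\Gamma_r$ be the
corresponding components of $D$. Write $w=\sum c_i\bar{u}_i$, with
$c_i\geqslant 0$ and $\sum c_i$ as small as possible. By linear
programming duality, there is a rational linear function $\ell$ with
$\ell(\bar{u}_i)\leqslant 1$ for all $i$ and $\ell(w)=\sum c_i$. The
divisor $B=\sum\ell(\bar{u}_i)\Gamma_i$ is $\mathbb{Q}$-Cartier, and
$$R=\pi^*B+D_\infty\leqslant D_P.$$
Now $\rho^*R-D'$ is numerically equivalent to $K_{P'}$ over $P$, so
it is $\rho$-nef. By the Negativity Lemma, $\rho^*R\leqslant D'$.
Comparing the coefficients of $G$, we get
\begin{equation}\label{upper}
\sum c_i+s\leqslant 1.
\end{equation}

On the other hand, each $\bar{u}_i$ comes from a two-dimensional
face of $\mathcal{C}$ containing $v_0$. By \eqref{canonical}, this
face defines a smooth point or a Du Val point of type $A$. Hence
$\bar{u}_i$ has a lift $u_i\in\mathcal{C}\cap\Lambda$ with
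$\varphi(u_i)=1$. Choose $\beta\in[0,1)$ such that
$$v=\beta v_0+\sum c_iu_i$$
belongs to $\Lambda$. Then $v\in\mathcal{C}$ is a lift of $w$. By
\eqref{canonical} and \eqref{congruence}, the number $\varphi(v)+s$
is an integer greater than $1$. Therefore
$$\sum c_i+s=\varphi(v)+s-\beta\geqslant 2-\beta>1.$$
This contradicts \eqref{upper}, so $N$ is integral.

\emph{Step 3. We conclude.} The divisor $N$ is nef and big, and
$N-K_{P'}\equiv N+D'$ is big. By Theorem \ref{birkar}, the system
$|lN|$ defines a birational map for some $l$ depending only on $n$.
By \eqref{sections}, the functions $\phi y^j$, with $1\leqslant
j\leqslant l$ and $\phi\in H^0(S,jL)$, generate $\mathbb{C}(S)(y)$.
Put $k=l!$. The powers $(\phi y^j)^{k/j}$ lie in $H^0(S,kL)\,y^k$,
and they generate a field of transcendence degree $n$. Hence the
ratios of sections of $kL$ generate a field of transcendence degree
$n-1$, as required.
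\end{proof}

\subsection{Threefold singularities}

In dimension three, Reid's Riemann--Roch formula takes the place of
the toroidal hypothesis. Using it to constrain the basket of
singularities is a classical method for projective threefolds, see
\cite{Rei} and \cite{CC}.

\begin{theorem}\label{threefold}
There is a constant $c>0$ with the following property. Let $X$ be an
isolated $\mathbb{Q}$-Gorenstein threefold singularity which is not
log terminal. Then $\Vol_\gamma(X)\geqslant c$. If $K_X$ is Cartier,
then $\gamma_m(X)\geqslant cm^3$ for all $m\geqslant 1$.
\end{theorem}

\begin{proof}
If $K_X$ is Cartier, every power of a local generator of $\omega_X$
has a pole on a resolution. So $\gamma_m(X)\geqslant 1$ for all $m$,
and it suffices to prove the second statement for $m$ larger than a
universal constant. By Theorem \ref{main}, we may assume that $X$ is
strictly log canonical.

First suppose that $K_X$ is Cartier. Let $\bar{X}$ be a projective
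compactification of $X$ which is smooth away from $x$. Let
$f:Y\rightarrow\bar{X}$ be a minimal model over $\bar{X}$ of a good
resolution. Thus $Y$ is terminal and $K_Y$ is $f$-nef. Put
$M=f^*K_{\bar{X}}$. Then $F=M-K_Y$ is effective and supported on
$f^{-1}(x)$. The number $\gamma_m=\gamma_m(X)$ is the colength of
the ideal $f_*\mathcal{O}_Y(-mF)$, so it is non-decreasing in $m$.

Let $h^i$ be the length of $R^if_*\mathcal{O}_Y$. As $X$ is strictly
log canonical, $\gamma_1=1$, and by duality $h^2=\gamma_1=1$. For
$m\geqslant 1$, the higher direct images of $\mathcal{O}_Y(mK_Y)$
vanish by the Kawamata--Viehweg theorem. Hence
$$\gamma_m=\chi(\bar{X},mK_{\bar{X}})-\chi(Y,mK_Y)
=\chi(Y,mM)+h^1-h^2-\chi(Y,mK_Y).$$

By \cite[Section 10]{Rei}, there is a finite basket of pairs
$Q=(b,r)$ of coprime integers with $0<b\leqslant r/2$ such that
$$\chi(Y,mK_Y)=\frac{m(m-1)(2m-1)}{12}K_Y^3-(2m-1)\chi(\mathcal{O}_Y)
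+\sum_Q\sum_{j=1}^{m-1}\psi_Q(j).$$
Here $\psi_Q(j)=\|jb\|(r-\|jb\|)/2r$, and $\|jb\|$ is the distance
from $jb$ to $r\mathbb{Z}$. Note that
\begin{equation}\label{psi}
\tfrac{1}{4}\|jb\|\leqslant\psi_Q(j)\leqslant\tfrac{1}{2}\|jb\|.
\end{equation}
Since $M$ is Cartier and trivial near $F$, we also have
$$\chi(Y,mM)=\frac{m(m-1)(2m-1)}{12}M^3+\frac{m}{12}M\cdot
c_2(Y)+\chi(\mathcal{O}_Y).$$
Setting $V=M^3-K_Y^3$, we obtain
\begin{equation}\label{RR}
\gamma_m=\frac{m(m-1)(2m-1)}{12}V+\alpha m+h^1-h^2
-\sum_Q\sum_{j=1}^{m-1}\psi_Q(j)
\end{equation}
for some constant $\alpha$. Taking $m=1$ shows that $\alpha=2-h^1$,
which is an integer at most $2$. By \eqref{RR}, the sequence
$6\gamma_m/m^3$ converges to $V$. So $V=\Vol_\gamma(X)$, and $V>0$
by Theorem \ref{multiplicity}. For all $m\geqslant 1$, we have
\begin{equation}\label{difference}
0\leqslant\gamma_{m+1}-\gamma_m=\frac{m^2}{2}V+\alpha-\sum_Q\psi_Q(m).
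\end{equation}

Suppose that some $Q$ has $r\geqslant 32$. The sixteen positive
integers $\|mb\|$ with $1\leqslant m\leqslant 16$ are distinct, so
one of them is at least $16$. Then \eqref{psi} and
\eqref{difference} give $4\leqslant 128V+2$, that is, $V\geqslant
1/64$. Otherwise, all $r$ divide $r_0={\rm lcm}(1,\ldots,31)$, and
\eqref{difference} with $m=1$ shows that $r_0V$ is an integer. In
both cases,
$$V\geqslant 1/r_0.$$

The case $m=1$ of \eqref{difference} also gives
$\alpha\geqslant-V/2$ and $\sum_Q\psi_Q(1)\leqslant 2+V/2$. By
\eqref{psi}, we have $\psi_Q(m)\leqslant 2m\psi_Q(1)$. Therefore
$$\gamma_{m+1}-\gamma_m\geqslant\frac{m^2-2m-1}{2}V-4m.$$
Since $V\geqslant 1/r_0$, the right hand side is at least $m^2/4r_0$
once $m$ exceeds a universal constant. Summing over $m$ proves the
theorem when $K_X$ is Cartier.

In general, let $d$ be the index of $K_X$ at $x$. The point $x$ is a
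log canonical center of $X$, so $d\leqslant 66$ by \cite{Ish00} and
\cite{Fuj}. The index one cover $\tilde{X}\rightarrow X$ is again a
strictly log canonical isolated singularity. For $m$ divisible by
$d$, the $m$-canonical forms which are regular on a resolution
define ideals $\mathfrak{a}_m\subset\mathcal{O}_X$ and
$\tilde{\mathfrak{a}}_m\subset\mathcal{O}_{\tilde{X}}$, of colengths
$\gamma_m(X)$ and $\gamma_m(\tilde{X})$. Regular forms pull back to
regular forms, so
$\mathfrak{a}_m\cdot\mathcal{O}_{\tilde{X}}\subset\tilde{\mathfrak{a}}_m$.
By finite generation \cite{BCHM}, we may fix $m$ such that
$\mathfrak{a}_{lm}=\mathfrak{a}_m^l$ for all $l\geqslant 1$. Writing
$e$ for the multiplicity of an ideal, we get
$$\Vol_\gamma(X)\geqslant\frac{e(\mathfrak{a}_m)}{m^3}
=\frac{e(\mathfrak{a}_m\cdot\mathcal{O}_{\tilde{X}})}{dm^3}
\geqslant\frac{\Vol_\gamma(\tilde{X})}{d}\geqslant\frac{1}{66r_0}.$$
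This completes the proof.
\end{proof}

\begin{remark}\label{gap}
Suppose that $X$ is $\mathbb{Q}$-Gorenstein and that a form
$\theta\in H^0(U,mK_U)$ has a pole along a divisor $G$ of log
discrepancy $a$. Then
$$m(a-1)\leqslant m(a-1)+\ord_G(\dvs_X\theta)\leqslant-1,$$
so $a\leqslant 1-\frac{1}{m}$. A positive answer to Problem B for
log terminal singularities would thus keep the minimal log
discrepancies of non-canonical isolated singularities away from $1$.
This is the isolated case of the gap conjecture, which was proved in
dimension three by Jiang \cite{Jia}. We do not know a proof in
higher dimensions.
\end{remark}

\end{document}
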